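\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[0]{\textit{Proof.~}}{\hfill \( \Box \) \vspace{2mm} }
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title{On the Integrality Ratio of the Subtour LP:\\ Euclidean versus Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hougardy showed that the integrality ratio of the subtour LP for Euclidean TSP is at least $4/3$.
For every large $N$ we construct $N$ points in the plane with integrality ratio at least
$4/3-2/N-O(N^{-5/4})$. Up to the error term this is the best value known for arbitrary metrics, and
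Benoit and Boyd conjectured that value to be optimal. The new instances refute the Euclidean case of a
conjecture of Zhong on the structure of worst instances.
We also characterize when the limit $4/3$ can be improved. It can be improved in the plane if and only
if it can be improved for metrics of weighted planar graphs, and in $\R^3$ if and only if it can be
improved for arbitrary metrics. Thus the $4/3$ conjecture is equivalent to its three-dimensional
Euclidean case.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; subtour LP; integrality ratio;
Euclidean TSP; $4/3$ conjecture}

\section{Introduction}

An instance of the \emph{metric traveling salesman problem} (TSP) is a set $V$ of $N\ge 3$ cities with
distances $c_{uv}$ that obey the triangle inequality. We write $\opt(V)$ for the length of a shortest
tour through $V$. The standard lower bound on this length is the optimum value $\lp(V)$ of the
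\emph{subtour LP} of Dantzig, Fulkerson, and Johnson~\cite{DFJ1954}. It has a variable $x_e$ for each
pair $e$ of cities, and $\delta(S)$ denotes the set of pairs with exactly one city in $S$:

\begin{center}
\framebox{\parbox{0.9\linewidth}{
\begin{align*}
\text{minimize: }\quad c(x)&:=\textstyle\sum_e c_e x_e\\
\text{subject to: }\quad x(\delta(\{v\}))&=2 &&\text{for all } v\in V\\
x(\delta(S))&\ge 2 &&\text{for all } \emptyset\ne S\subsetneq V\\
x&\ge 0
\end{align*}}}
\end{center}

\noindent
These constraints imply $x\le 1$. The \emph{integrality ratio} of an instance is $\opt(V)/\lp(V)$, and
that of a class of instances is the supremum over the class. For metric TSP it lies between $4/3$ and
$3/2$~\cite{Wol1980}, and the upper bound has been lowered only by tiny
constants~\cite{KKO2022,GKL2024}. The \emph{$4/3$ conjecture} asserts that the lower bound is the truth.
It has been proved for some classes of LP solutions~\cite{BC2011,JKW2023,VVBM2026}, and it has been
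reduced to LP solutions of a special combinatorial form~\cite{CV2004}.

For a given number $N$ of cities, the worst known metric instances are due to Benoit and
Boyd~\cite{BB2008}. Their ratio is $4/3-2/(N+3)$ if $3$ divides $N$, and $4/3-2/N+O(N^{-2})$ in general.
Benoit and Boyd conjectured that no metric instance with $N$ cities is worse. The optimum LP solution
of their instances is a \emph{two-triangle solution}: it has value $1/2$ on the edges of two disjoint
triangles, value $1$ on three disjoint paths joining these triangles, and value $0$ elsewhere.

In the \emph{Euclidean TSP} the cities are points of $\R^d$, with $d=2$ unless stated otherwise, and
$c_{uv}$ is the Euclidean distance $|uv|$. Hougardy~\cite{Hou2014} proved that the lower bound $4/3$
holds here too. He placed the cities on three parallel lines, and his explicit formula gives the ratio
$4/3-\Theta(N^{-1/2})$. The tetrahedron instances of Hougardy and Zhong~\cite{HZ2021} reach
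$4/3-\Theta(N^{-1})$. Zhong~\cite{Zho2021} obtained further families with limit $4/3$ by densely
subdividing plane graphs, and he found instances with larger ratios than the earlier ones by local
search. He also conjectured that an instance of maximum ratio for a given $N$ has a two-triangle
solution as an optimum LP solution~\cite[Conjecture~1.2]{Zho2021}.

We strengthen the theorem of~\cite{Hou2014} in two ways. In Section~\ref{sec:construction} we construct
instances in the plane with ratio at least
$$\frac43-\frac2N-O(N^{-5/4}).$$
If the conjecture of Benoit and Boyd is true, the coefficient $2$ is best possible, even among all
metrics. In Section~\ref{sec:transfer} we show that every excess over $4/3$ in a metric instance yields
an excess in a Euclidean instance in $\R^3$, and in the plane if the metric comes from a planar graph.
The converse holds in both cases. In Section~\ref{sec:triangles} we prove that two-triangle solutions
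cannot attain the coefficient $2$ in Euclidean space. Hence Zhong's conjecture is false for Euclidean
TSP.

We do not determine the integrality ratio of the Euclidean TSP. By Section~\ref{sec:transfer}, a lower
bound above $4/3$ in the plane would be equivalent to a planar counterexample to the $4/3$ conjecture,
and the upper bound $4/3$ in $\R^3$ would be equivalent to the whole conjecture.

\section{Euclidean instances with integrality ratio $4/3-2/N-o(1/N)$}\label{sec:construction}

We use two standard facts. First, by shortcutting, $\opt(V)$ is at most the length of any closed walk
through all cities. In particular it is at most the length of any connected Eulerian multigraph on $V$.
Second, the degree constraints are not needed for upper bounds on $\lp(V)$.

\begin{lemma}[Cunningham, see \cite{MMP1990}; Goemans and Bertsimas \cite{GB1993}]\label{lemma:pars}
Let $V$ be a metric instance. If $x\ge0$ and $x(\delta(S))\ge2$ for all $\emptyset\ne S\subsetneq V$,
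then $\lp(V)\le c(x)$.
\end{lemma}

As in~\cite{Hou2014}, most of our cities lie on three parallel lines. These lines must be about
$\sqrt N$ apart, and closing them off in the obvious way costs $\Theta(N^{-1/2})$ in the ratio. We
close them off with two end pieces which themselves have ratio almost exactly $4/3$.

Let $m,s,q$ be positive integers, and denote the coordinates of the plane by $X$ and $Y$. Take the
triangle with corners
$$a^+=(-4s,4s),\qquad b=(-s,0),\qquad a^-=(-4s,-4s)$$
and its mirror image in the line $X=m/2$. Join each corner to its mirror image by a horizontal segment.
Let $K$ be the union of the two triangle boundaries and the three segments, see
Figure~\ref{fig:instance}. The part of $K$ with $X\le0$ consists of the triangle sides, of lengths
$5s,5s,8s$, and of three horizontal pieces of lengths $4s,s,4s$. So $K$ has total length $3m+54s$.

The instance $H(m,s,q)$ is obtained by subdividing these six pieces and their mirror images into
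segments of length $1/q$, and the remaining part of $K$ into segments of length $1$. The cities are the
endpoints of all these segments. There are $3(m-1)+54sq$ of them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!10] (0,-2.1) rectangle (7,2.1);
\foreach \x/\y/\r in {-1/1/1,-1/-1/1,-0.25/0/0.25,8/1/1,8/-1/1,7.25/0/0.25}
  \filldraw[fill=gray!25,draw=gray] (\x,\y) circle (\r);
\draw[blue,very thick] (0,1)--(-1,1)--(-1,-1)--(0,-1) (-1,1)--(-0.25,0)--(-1,-1) (-0.25,0)--(0,0);
\draw[blue,very thick] (7,1)--(8,1)--(8,-1)--(7,-1) (8,1)--(7.25,0)--(8,-1) (7.25,0)--(7,0);
\foreach \y in {-1,0,1}{
  \draw[blue] (0,\y)--(7,\y);
  \foreach \i in {0,...,20} \fill (0.35*\i,\y) circle (0.45mm);
}
\draw (-1,1) node[anchor=south] {\small $a^+$};
\draw (-1,-1) node[anchor=north] {\small $a^-$};
\draw (-0.3,0) node[anchor=east] {\small $b$};
\draw (0,-2.1) node[anchor=north] {\small $X=0$};
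\draw (7,-2.1) node[anchor=north] {\small $X=m$};
\end{tikzpicture}
\caption{The instance $H(m,s,q)$, not to scale. On the thick segments the cities have spacing $1/q$.
The strip and the six discs are used to bound the tour length.}
\label{fig:instance}
\end{figure}

We bound the length of a tour separately in a strip and in six discs. This is in the spirit of the
control zones and moats of J\"unger and Pulleyblank~\cite{JP1993}, but here parity forces four crossings
instead of two. Parity is also the source of the lower bounds in~\cite[Section~3]{Zho2021}. Lengths of
closed polygons are always counted with multiplicity.

\begin{lemma}\label{lemma:strip}
Let $h\ge4\sqrt m$, and let $\gamma$ be a closed polygon through the points $(i,jh)$ with
$i=0,\ldots,m$ and $j=-1,0,1$. Then the part of $\gamma$ in the open strip $0<X<m$ has length at least
$4m-2$.
\end{lemma}

\begin{proof}
Call $t\in(0,m)$ \emph{regular} if no vertex of $\gamma$ has $X=t$. For regular $t$ the number
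$\nu(t)$ of crossings of $\gamma$ with the line $X=t$ is even and positive. Call $i\in\{1,\ldots,m\}$
\emph{light} if $\nu(t_i)=2$ for some regular $t_i\in(i-1,i)$, and let $k$ be the number of light
indices. The total horizontal movement of $\gamma$ in the strip is
$$\int_0^m\nu(t)\,dt~\ge~4m-2k~>~0.$$
If $k\le1$ we are done.

Let $i<i'$ be consecutive light indices. The polygon crosses the boundary of the region
$t_i\le X\le t_{i'}$ exactly four times, so its part in this region consists of two arcs. These arcs
contain the three given points with $X=i$. One arc contains two of them and therefore moves vertically
by at least $h$. Thus the total vertical movement in the strip is at least $(k-1)h$. By the triangle
inequality the length in the strip is at least $\sqrt{(4m-2k)^2+(k-1)^2h^2}$. This is at least $4m-2$
because
$$(4m-2)^2-(4m-2k)^2~\le~16m(k-1)~\le~(k-1)^2h^2 .$$
\end{proof}

The next lemma is the analogue for three rays. We state it in $\R^d$ since we need it again in
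Section~\ref{sec:transfer}.

\begin{lemma}\label{lemma:ball}
Let $p\in\R^d$, and let $w_1,w_2,w_3$ be unit vectors whose pairwise angles are at least $1/2$ (in
radians). Let $\sigma>0$ and $r=n\sigma$ with $n\in\mathbb N$. If a closed polygon $\gamma$ passes
through all points $p+i\sigma w_j$ with $i=0,\ldots,n$ and $j=1,2,3$, then its part in the open ball of
radius $r$ around $p$ has length at least $4r-34\sigma$.
\end{lemma}

\begin{proof}
We may assume $p=0$ and $n\ge9$. Parametrize $\gamma$ by arc length, and put $\rho=|\gamma|$ and
$\omega=\gamma/\rho$ where $\rho>0$. The function $\rho$ is piecewise strictly monotone. Call
$t\in(0,r)$ regular if it is not a locally extreme value of $\rho$. For regular $t$ the number $\nu(t)$
of crossings with the sphere of radius $t$ is even and positive. Call $i\in\{5,\ldots,n\}$ light if
$\nu(t_i)=2$ for some regular $t_i\in((i-1)\sigma,i\sigma)$, and let $k$ be the number of light indices.

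As in Lemma~\ref{lemma:strip}, for consecutive light indices $i<i'$ the part of $\gamma$ with
$t_i\le\rho\le t_{i'}$ consists of two arcs, and one of them contains two of the points $i\sigma w_j$.
Along this arc $\omega$ travels a distance of at least $1/2$ on the unit sphere. Hence
$\int|\omega'|\ge(k-1)/2$, where the integral is over the part of $\gamma$ with $4\sigma<\rho<r$.

On this part put $\lambda=4\sigma/\rho\le1$. Since $\rho'^2+\rho^2|\omega'|^2=1$, the Cauchy--Schwarz
inequality gives
$$1~\ge~\sqrt{1-\lambda^2}\,|\rho'|+\lambda\rho|\omega'|~\ge~
\Bigl(1-\frac{16\sigma^2}{\rho^2}\Bigr)|\rho'|+4\sigma|\omega'| .$$
We integrate this, and use that $\nu\ge2$ on the $k$ light intervals and $\nu\ge4$ elsewhere. The length
of this part of $\gamma$ is at least
\begin{align*}
\int_{4\sigma}^r\Bigl(1-\frac{16\sigma^2}{t^2}\Bigr)\nu(t)\,dt+2\sigma(k-1)
&~\ge~4(r-8\sigma)-2k\sigma+2\sigma(k-1)\\
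&~=~4r-34\sigma .
\end{align*}
\end{proof}

The end pieces were chosen so that the two lemmas together account for all of $K$.

\begin{lemma}\label{lemma:tour}
Let $s\ge\sqrt m$. Then every tour for $H(m,s,q)$ has length at least
$$\frac43\,(3m+54s)-2-\frac{204}{q}.$$
\end{lemma}

\begin{proof}
Take the open discs of radius $4s$ around $a^+$ and $a^-$ and of radius $s$ around $b$. They lie in the
half-plane $X<0$. They are disjoint because $|a^+a^-|=8s$ and $|a^\pm b|=5s$. In each disc three radii
belong to $K$, and they carry cities at spacing $1/q$. The smallest angle between two radii of a disc is
$\arccos(4/5)>1/2$. The same holds for the three mirror images, and the six radii sum to $18s$. By
Lemma~\ref{lemma:ball} a tour has length at least $72s-6\cdot34/q$ in the six discs. By
Lemma~\ref{lemma:strip} with $h=4s$ it has length at least $4m-2$ in the strip $0<X<m$.
\end{proof}

This yields our first main result.

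\begin{theorem}\label{thm:main}
For every sufficiently large $N$ there is a Euclidean TSP instance with $N$ cities in the plane whose
integrality ratio is at least
$$\frac43-\frac2N-O(N^{-5/4}).$$
\end{theorem}

\begin{proof}
Put $s=\lceil N^{1/2}\rceil$, $q=\lceil N^{1/4}\rceil$, and $m=\lfloor(N-54sq)/3\rfloor+1$. Then
$s\ge\sqrt m$ and $3m=N-O(N^{3/4})$. The instance $H(m,s,q)$ has between $N-2$ and $N$ cities. We add
the missing ones anywhere on $K$, which does not shorten an optimum tour.

Joining consecutive cities along $K$ gives a $2$-edge-connected graph of length $3m+54s$. By
Lemma~\ref{lemma:pars} this length is an upper bound on the LP value. By Lemma~\ref{lemma:tour} the
integrality ratio is at least
$$\frac43-\frac{2+204/q}{3m+54s}~=~\frac43-\frac2N-O(N^{-5/4}).$$
\end{proof}

\section{When can the limit 4/3 be improved?}\label{sec:transfer}

Let $G$ be a connected graph with at least three vertices and positive edge lengths $c_e$. We regard
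$G$ as the metric instance on its vertex set given by the shortest path distances $\dist_G$.

In general this metric cannot be realized by points of $\R^d$. We therefore stretch each vertex into a
large star, and represent each edge by a gap between two stars. The stars are then built from thin
ladders, see Figure~\ref{fig:ladder}. Per unit of length a ladder costs $3$ in the LP and $4$ in a tour,
so the quantity $3\opt-4\lp$ does not notice the ladders.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\foreach \x in {1,...,6,12,13,14,15,16,17}
  \foreach \y in {0,1}
    \filldraw[fill=gray!25,draw=gray] (\x,\y) circle (0.5);
\foreach \y in {0,1}{
  \draw[blue,very thick] (0,\y)--(7,\y) (11,\y)--(18,\y);
}
\foreach \x in {0,...,7,11,12,13,14,15,16,17,18}
  \draw[blue,very thick] (\x,0)--(\x,1);
\draw[blue,dashed] (7,0)--(11,0);
\draw (9,0) node[anchor=south] {\small $c_e$};
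\fill (0,0) circle (1.3mm) node[anchor=north east] {\small $u$};
\fill (18,0) circle (1.3mm) node[anchor=north west] {\small $v$};
\end{tikzpicture}
\caption{The two ladders and the gap that represent an edge $e=uv$. The ladders are densely filled
with cities.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lemma:transfer}
Let $d\ge2$, and suppose that $G$ has a straight-line drawing without crossings in $\R^d$. Then there
is a number $\Lambda>0$ such that for every $\varepsilon>0$ some finite set $P\subset\R^d$ satisfies
$$\opt(P)\ge\opt(G)+4\Lambda-\varepsilon\qquad\text{and}\qquad
\lp(P)\le\lp(G)+3\Lambda+\varepsilon .$$
\end{lemma}

\begin{proof}
\emph{The stars.} Split each drawn edge at its midpoint into two closed halves. Two halves that belong
to different edges and to different vertices are disjoint. Scale the drawing until any two such halves
have distance more than $\sum_ec_e$ and every drawn edge $e$ is longer than $c_e$. Now remove an open
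segment of length $c_e$ from the middle of each edge $e$. Call the two remaining pieces \emph{arms}, and
let $A_v$ be the union of the arms at the vertex $v$. The two arms of an edge $e=uv$ have distance
$c_e\ge\dist_G(u,v)$. Therefore
\begin{equation}\label{eq:stars}
\dist(A_u,A_v)\ge\dist_G(u,v)\qquad\text{for all } u\ne v .
\end{equation}
Let $\Lambda$ be the total length of all arms. Below, $\eta>0$ is small, and the constants in $O(\cdot)$
depend only on $G$ and the scaled drawing.

\emph{The cities.} Consider an arm at $v$ with length $\lambda$ and unit direction $a$. Choose a unit
vector $a^\perp$ orthogonal to $a$, and put $k=\lfloor\lambda/(2\eta)\rfloor$. The \emph{ladder} of this
arm has the nodes
$$z_{i,j}=v+2\eta\,(i\,a+j\,a^\perp),\qquad i=0,\ldots,k,\quad j=0,1,$$
and the segments $z_{i,j}z_{i+1,j}$ and $z_{i,0}z_{i,1}$. Its length is $2\eta(3k+1)\le3\lambda+2\eta$.
We call $z_{k,0}$ its \emph{tip}. Subdivide every segment into pieces of length
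$\sigma=\eta/\lceil1/\eta\rceil\le\eta^2$. Let $P_v$ be the set of endpoints of the pieces in the
ladders at $v$, and let $P=\bigcup_vP_v$. For small $\eta$ the sets $P_v$ are disjoint. The pieces in
the ladders at $v$ form a $2$-edge-connected multigraph on $P_v$, since each ladder is
$2$-edge-connected and contains $v$.

\emph{The LP value.} Take an optimum LP solution for $G$ and route each of its variables along a
shortest path. This gives a vector $y\ge0$ on the edges of $G$ which has cost $\lp(G)$ and value at
least $2$ on every cut. Define $x$ on $P$ by giving value $1$ to each ladder piece and, for each edge
$e$ of $G$, value $y_e$ to the pair of tips of its two ladders. These tips have distance at most
$c_e+4\eta$. A cut of $P$ that splits some $P_v$ contains at least two ladder pieces. Every other cut
corresponds to a cut of $G$. So Lemma~\ref{lemma:pars} gives
$$\lp(P)\le\lp(G)+3\Lambda+O(\eta).$$

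\emph{The tour length.} Fix an integer $C\ge1$ such that $C|a-a'|\ge3$ whenever $a,a'$ are the
directions of two different arms at the same vertex. In each ladder take the open balls of radius $\eta$
around the nodes $z_{i,j}$ with $C\le i\le k-1$. There are $\Lambda/\eta-O(1)$ such balls in total.
Those that belong to $v$ lie in the closed $3\eta$-neighborhood $U_v$ of $A_v$, which also contains
$P_v$. By~(\ref{eq:stars}),
\begin{equation}\label{eq:nbhd}
\dist(U_u,U_v)\ge\dist_G(u,v)-6\eta\ge(1-O(\eta))\dist_G(u,v)>0\qquad\text{for } u\ne v .
\end{equation}

The balls are pairwise disjoint. This is clear within one ladder, and for different vertices it follows
from~(\ref{eq:nbhd}). For two ladders at the same vertex we use
$|ia-i'a'|^2=(i-i')^2+ii'|a-a'|^2\ge9$, which shows that the centers have distance at least
$6\eta-4\eta=2\eta$.

Each ball has three radii that lie on its ladder and form angles of at least $\pi/2$. By
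Lemma~\ref{lemma:ball} the length of a tour for $P$ inside the balls is at least
$$(\Lambda/\eta-O(1))(4\eta-34\eta^2)~=~4\Lambda-O(\eta).$$
The tour also meets every set $U_v$. Listing these sets in the order in which they are met gives a
cyclic sequence of vertices that contains every vertex of $G$. With respect to $\dist_G$ this sequence
has length at least $\opt(G)$. By~(\ref{eq:nbhd}) the part of the tour outside $\bigcup_vU_v$ therefore
has length at least $(1-O(\eta))\opt(G)$. Adding the two parts, we get
$$\opt(P)\ge\opt(G)+4\Lambda-O(\eta).$$
It remains to choose $\eta$ small enough.
\end{proof}

For the opposite direction in the plane we need that the support of an optimum LP solution is a planar
graph. This follows by the standard uncrossing argument, which we include for completeness.

\begin{lemma}\label{lemma:planar}
Let $P\subset\R^2$ contain no three collinear points, and let $x$ be an optimum solution of the subtour
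LP for $P$. Then no two edges with positive $x$-value cross.
\end{lemma}

\begin{proof}
Suppose that $a_1a_2$ and $b_1b_2$ cross and have positive value. Decrease $x$ by a small amount on
these two edges, and increase it by the same amount on $a_1b_1$ and $a_2b_2$. This preserves the degrees
and strictly lowers the cost. The only cuts whose value decreases are those that separate $\{a_1,b_1\}$
from $\{a_2,b_2\}$. As $x$ is optimum, there is a set $S$ with $x(\delta(S))=2$ that contains $a_1,b_1$
and avoids $a_2,b_2$. By symmetry there is a set $S'$ with $x(\delta(S'))=2$ that contains $a_1,b_2$ and
avoids $a_2,b_1$. Now $a_1\in S\cap S'$, $a_2\notin S\cup S'$, and $b_1b_2$ joins $S\setminus S'$ to
$S'\setminus S$. This gives the contradiction
$$4=x(\delta(S))+x(\delta(S'))\ge x(\delta(S\cap S'))+x(\delta(S\cup S'))+2x_{b_1b_2}>4 .$$
\end{proof}

We arrive at our second main result.

\begin{theorem}\label{thm:transfer}
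\begin{enumerate}
\item[a)] The integrality ratio of the subtour LP for Euclidean TSP in the plane equals $4/3$ if and
only if it equals $4/3$ for the shortest path metrics of weighted planar graphs.
\item[b)] Let $d\ge3$. The integrality ratio of the subtour LP for Euclidean TSP in $\R^d$ equals $4/3$
if and only if it equals $4/3$ for metric TSP.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\subset\R^2$ be an instance with ratio greater than some number $\alpha$. Since $\opt$ and $\lp$
depend continuously on the cities, we may assume that no three cities are collinear. Let $G$ be the
support of an optimum LP solution $x$, with Euclidean edge lengths. It is connected, and it is planar by
Lemma~\ref{lemma:planar}. The distances in $G$ are at least the Euclidean distances, with equality on
the support of $x$. So $\opt(G)\ge\opt(P)$ and $\lp(G)\le\lp(P)$, and $G$ has ratio greater than
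$\alpha$. Hence the ratio for the Euclidean plane is at most the ratio for planar graphs. The ratio for
$\R^d$ is trivially at most the metric one. By Theorem~\ref{thm:main} all four ratios are at least
$4/3$.

It remains to turn an instance $G$ with $3\opt(G)-4\lp(G)>0$ into a Euclidean instance with the same
property. In case a), $G$ is planar and has a straight-line drawing without crossings in $\R^2$ by
F\'ary's theorem~\cite{Far1948}. In case b), we let $G$ be the complete graph on the cities, after
merging cities at distance $0$, and place its vertices on the curve $(t,t^2,t^3)$. No four points of
this curve are coplanar, so there are no crossings. In both cases Lemma~\ref{lemma:transfer} yields a
point set $P$ with
$$3\opt(P)-4\lp(P)~\ge~3\opt(G)-4\lp(G)-7\varepsilon ,$$
and this is positive for small $\varepsilon$.
\end{proof}

The ladders preserve the sign of the excess over $4/3$ but not its size: as $\varepsilon\to0$ the ratio
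guaranteed for $P$ tends to $(\opt(G)+4\Lambda)/(\lp(G)+3\Lambda)$. So if the $4/3$ conjecture fails,
Theorem~\ref{thm:transfer} does not say that the Euclidean and the metric ratio are equal. We also leave
open whether part b) holds for $d=2$.

\section{Two triangles are not enough}\label{sec:triangles}

The LP solution used in~\cite{Hou2014} is a two-triangle solution, and so are those of the instances
that Zhong~\cite{Zho2021} derives from his local search. We now show that the additional structure at
the ends of $H(m,s,q)$ is necessary. The reason is that without it the three paths would have to be
almost straight and very close together. A tour could then save length by switching between them, like
the z-shaped tours of~\cite{Hou2014}. In this section cities are allowed to coincide.

\begin{theorem}\label{thm:triangles}
There are constants $\beta>0$ and $N_0$ with the following property. If $P$ is a Euclidean instance of
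any dimension with $N\ge N_0$ cities and $x$ is a two-triangle solution for $P$, then
$$\opt(P)~\le~\Bigl(\frac43-\frac{2+\beta}{N}\Bigr)\,c(x).$$
\end{theorem}

\begin{proof}
Suppose not. After scaling we obtain a sequence of instances and two-triangle solutions with
$N\to\infty$, $c(x)=N$, and
\begin{equation}\label{eq:assume}
\opt~\ge~\tfrac43N-2-o(1).
\end{equation}
Let the triangles be $u_1u_2u_3$ and $v_1v_2v_3$, with perimeters $t$ and $t'$. Let $Q_i$ be the path
from $u_i$ to $v_i$. Denote its length by $L_i$, its number of edges by $m_i$, and the length of its
longest edge by $d_i$. With $L=L_1+L_2+L_3$ we have $N=L+(t+t')/2$ and $m_1+m_2+m_3=N-3$.

\emph{Step 1: almost all edges have length close to $1$.}
We average over three natural tours, as is usual for two-triangle solutions
(compare~\cite{BB2008,Zho2021}). Let $\{i,j,k\}=\{1,2,3\}$, and let $e$ be an edge of $Q_i$. Let
$W(i,e)$ consist of $Q_j$, $Q_k$, two copies of $Q_i-e$, and the edges $u_iu_j,u_iu_k,v_iv_j,v_iv_k$.
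This multigraph is connected and Eulerian. Its length is $\ell_i-2|e|$, where
$$\ell_i=L+L_i+|u_iu_j|+|u_iu_k|+|v_iv_j|+|v_iv_k|,\qquad \ell_1+\ell_2+\ell_3=4N .$$
Another connected Eulerian multigraph consists of $Q_j$, $Q_k$, two copies of $Q_i$, and the edges
$u_ju_k,v_iv_j,v_iv_k$. Its lengths for $i=1,2,3$ sum to $4N-t$. So~(\ref{eq:assume}) implies $t=O(1)$,
and likewise $t'=O(1)$. Therefore $L=N-O(1)$. Now $\ell_i\ge\opt$ gives $L_i\ge N/3-O(1)$ for each $i$,
and hence $L_i=N/3+O(1)$.

From $\ell_i-2d_i\ge\opt$ and~(\ref{eq:assume}) we get $d_1+d_2+d_3\le3+o(1)$. Put $\mu_i=3m_i/N$. Then
$\sum_i\mu_i\le3$ and $d_i\ge L_i/m_i=(1-o(1))/\mu_i$. It follows that
$\sum_i(\mu_i+1/\mu_i-2)\le o(1)$. Thus $\mu_i=1+o(1)$, and then $d_i=1+o(1)$. The three numbers
$\ell_i-2d_i$ are all at least $\opt$, and their sum is $4N-6+o(1)\le3\opt+o(1)$. Consequently
\begin{equation}\label{eq:tight}
\ell_i=\opt+2+o(1)\qquad\text{for } i=1,2,3 .
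\end{equation}
Finally, $\sum_{e\in Q_i}(d_i-|e|)=m_id_i-L_i=o(N)$. So there is an $\varepsilon=o(1)$ such that all but
$o(N)$ edges of the three paths have length at least $1-\varepsilon$. We call these edges \emph{long}.
Every subpath of length $\Omega(N)$ contains a long edge.

\emph{Step 2: the paths are almost straight.}
The \emph{excess} of a curve is its length minus the distance between its ends. Let $e$ be a long edge
of $Q_i$, and let $R$ be a component of $Q_i-e$. By~(\ref{eq:tight}) the length of $W(i,e)$ is
$\opt+o(1)$. The multigraph stays connected and Eulerian if one copy of $R$ is replaced by a single edge
between its ends. Hence $R$ has excess $o(1)$, and by the triangle inequality so does every subcurve of
$R$. Taking $e$ in the last and in the first quarter of $Q_i$, we see that the first three quarters and
the last three quarters of $Q_i$ both have excess $o(1)$.

If a curve $R$ is parametrized by arc length and $a$ is the unit direction of its chord, then
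$\int|R'-a|^2$ is twice its excess. Parametrize $Q_i$ by arc length, starting at $u_i$. Let $a_i$ and
$\bar a_i$ be the chord directions of its first and its last three quarters. These two parts overlap in
length $L_i/2$, so $L_i|a_i-\bar a_i|^2=o(1)$. It follows that $\int_0^{L_i}|Q_i'-a_i|^2=o(1)$. By the
Cauchy--Schwarz inequality, $|v_i-u_i-L_ia_i|=o(\sqrt N)$. Since $t$, $t'$, and $|L_i-L_1|$ are $O(1)$,
this implies $|a_i-a_1|=o(N^{-1/2})$. Therefore
\begin{equation}\label{eq:straight}
\int_0^{L_i}|Q_i'-a_1|^2=o(1)\qquad\text{for } i=1,2,3 .
\end{equation}
Take the line through $u_1$ with direction $a_1$ as the $X$-axis, with origin $u_1$.
By~(\ref{eq:straight}) and the Cauchy--Schwarz inequality all cities have distance $o(\sqrt N)$ from
this axis. Moreover $1-\langle Q_i',a_1\rangle=|Q_i'-a_1|^2/2$. So along any subpath of $Q_i$ the
coordinate $X$ increases by the length of the subpath minus $o(1)$.

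\emph{Step 3: a shorter tour.}
Choose a long edge $p_2q_2$ in the second fifth of $Q_2$ and a long edge $p_3q_3$ in the fourth fifth of
$Q_3$, where $p_i$ precedes $q_i$. Consider the closed walk
$$u_1\to u_2\xrightarrow{Q_2}p_2\to u_3\xrightarrow{Q_3}p_3\to q_2\xrightarrow{Q_2}v_2\to q_3
\xrightarrow{Q_3}v_3\to v_1\xrightarrow{Q_1}u_1 ,$$
in which unlabeled arrows are single edges. It visits all cities, and its parts on the three paths have
total length $L-2+o(1)$. Along each of the edges $p_2u_3$, $p_3q_2$, and $v_2q_3$ the coordinate $X$
decreases by at least $N/15-O(1)$, while the displacement orthogonal to the axis is $o(\sqrt N)$. So
the length of each of these edges exceeds its decrease in $X$ by $o(1)$. Their total length is therefore
\begin{align*}
&X(v_2)-X(u_3)-\bigl(X(q_2)-X(p_2)\bigr)-\bigl(X(q_3)-X(p_3)\bigr)+o(1)\\
&\qquad\le~L_3+|v_3v_2|-2+o(1).
\end{align*}
Using $|u_1u_2|\le|u_3u_1|+|u_3u_2|$, we find that the walk has length at most $\ell_3-4+o(1)$.
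By~(\ref{eq:tight}) this is $\opt-2+o(1)$, a contradiction.
\end{proof}

For fixed $N$ and $d$ the maximum integrality ratio is attained, by compactness. Comparing
Theorem~\ref{thm:triangles} with Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $d\ge2$, and let $N$ be sufficiently large. No instance that maximizes the integrality ratio among
the Euclidean instances with $N$ cities in $\R^d$ has a two-triangle solution as an optimum LP solution.
\end{corollary}

This disproves the Euclidean case of~\cite[Conjecture~1.2]{Zho2021}. It does not affect the metric case
or the conjecture of Benoit and Boyd, because in a general metric the three paths can be shortest paths
and still be far apart.

\end{document}
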